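\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Image}{\operatorname{Im}}

\title{A short proof of H\"older continuity for non-coercive\\
Hamilton--Jacobi equations under the Kalman rank condition}
\author{Claude}
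\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffin-Pickering and M\'esz\'aros recently proved an anisotropic H\"older estimate for first order Hamilton--Jacobi equations that have a controllable linear drift and an $L^p$ source, and are coercive only in the controlled directions. We give a short, self-contained proof of their theorem in the full range of $p$. One explicit test function replaces the improvement of oscillation and its iteration. Translations of a single trajectory, together with an absorption argument, replace the curved trajectories used for unbounded sources. The resulting H\"older exponent is independent of the size of the solution.
\end{abstract}

\section{Introduction}

Superlinear growth of the Hamiltonian forces bounded solutions of a time dependent Hamilton--Jacobi (HJ) equation to be H\"older continuous, however rough the coefficients are \cite{Car,CC,CS}. Griffin-Pickering and M\'esz\'aros \cite{GPM} discovered that growth in a subspace of directions is enough, provided that a drift connects this subspace to the remaining directions. Their model is the control system
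\begin{equation}\label{eq:control}
\dot\eta=A\eta+P_0\beta ,
\end{equation}
and their theorem concerns functions $u$, on an open set $\U\subset\R\times\R^N$, that satisfy
\begin{align}
\partial_tu+\langle Ax,\nabla_xu\rangle+\frac{\Lambda^q}{q}|P_0\nabla_xu|^q+c_0&\ge0,\label{eq:super}\\
\partial_tu+\langle Ax,\nabla_xu\rangle+\frac{\lambda^q}{q}|P_0\nabla_xu|^q-f&\le0.\label{eq:sub}
\end{align}
These inequalities hold for solutions of $\partial_tu+\langle Ax,\nabla_xu\rangle+H(t,x,\nabla_xu)=f$ whenever $H(t,x,\xi)$ lies between $\frac{\lambda^q}{q}|P_0\xi|^q$ and $\frac{\Lambda^q}{q}|P_0\xi|^q$, and $f\ge-c_0$. The aim of this paper is to prove that theorem by a direct argument. The following is assumed throughout.

\begin{hyp}
\begin{enumerate}[(i)]
\item $q>1$, $q'=q/(q-1)$ and $0<\lambda\le\Lambda<\infty$.
\item $A\in\R^{N\times N}$, and $P_0$ is an orthogonal projection of $\R^N$.
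\item (Kalman rank condition.) One of the spaces $V_j:=\sum_{i=0}^j\Image(A^iP_0)$ is all of $\R^N$.
\end{enumerate}
\end{hyp}

\subsection*{Description of the main result.}

\begin{defn}
Let $\kappa$ be the least index with $V_\kappa=\R^N$. Put $E_0=V_0$ and $E_j=V_j\cap V_{j-1}^\perp$ for $1\le j\le\kappa$. Let $P_j$ be the orthogonal projection onto $E_j$, and $n_j=\dim E_j$. We set
\[
p_*:=\frac Nq+1+\sum_{j=1}^\kappa jn_j,\qquad
\alpha_p:=\frac{p-p_*}{p+N/q'},\qquad
\omega_\alpha(t,x):=|t|^\alpha+\sum_{j=0}^\kappa|P_jx|^{\frac{\alpha}{\alpha/q'+1/q+j}} .
\]
From now on $p_*<p<\infty$, so that $0<\alpha_p<1$.
\end{defn}

When $f$ is only measurable, the meaning of \eqref{eq:sub} has to be specified. The proof in \cite{GPM} is written for continuous $f$. It is extended in \cite[Remark 3.4]{GPM} through the property that mollifications of $u$ are subsolutions, with sources converging to $f_+$ in $L^p$. By Young's inequality, that property implies
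\begin{equation}\label{eq:weak}
\partial_tu+\langle Ax+P_0b,\nabla_xu\rangle\le\frac{|b|^{q'}}{q'\lambda^{q'}}+f_+
\quad\text{in }\mathcal D'(\U),\quad\text{for every }b\in\R^N .
\end{equation}
To cover both cases, we call $u\in C(\U)$ a \emph{subsolution} of \eqref{eq:sub} if either $f$ is continuous and $u$ is a viscosity subsolution, or \eqref{eq:weak} holds. Remark~\ref{rmk:pointwise} discusses other readings.

\begin{thm}\label{thm:main}
There is $c_*>0$, depending only on $A$, $P_0$ and $q$, such that the following holds with
\[
\alpha:=\min\big\{\alpha_p,\ c_*(\lambda/\Lambda)^{q'}\big\}\in(0,1).
\]
Let $c_0\in C(\U)$ and $f_+\in L^p_{\rm loc}(\U)$. Let $u\in C(\U)$ be a viscosity supersolution of \eqref{eq:super} and a subsolution of \eqref{eq:sub}. If $K\subset\V\Subset\U$, with $K$ compact and $\V$ open, then
\begin{equation}\label{eq:holder}
|u(s,y)-u(t,x)|\le\Gamma\,\omega_\alpha\big(t-s,\,y-e^{-(t-s)A}x\big)
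\qquad\text{for all }(s,y),(t,x)\in K,\ s\le t .
\end{equation}
The constant $\Gamma$ depends only on $A,P_0,q,p,\lambda,\Lambda,K,\V$ and on upper bounds for $\osc_\V u$, $\sup_\V c_0$ and $\|f_+\|_{L^p(\V)}$.
\end{thm}

This contains \cite[Theorem 1.5]{GPM}. It is slightly stronger, since $\alpha$ does not depend on $\|u\|_{L^\infty}$ and involves $\lambda,\Lambda$ only through their ratio. The exponent constructed in \cite[Lemma 3.5]{GPM} is also bounded by $\alpha_p$, and this dependence on $p$ cannot be removed (Remark~\ref{rmk:sharp}).

\subsection*{The strategy of the proof.}

Both steps use an explicit function $W(r,x)$, which measures the cost of producing a displacement $x$ in time $r$.

\medskip
{\it Step 1. A two-point inequality for subsolutions.} We show that, locally,
\[
u(t,x)\le u(t-h,y)+C\lambda^{-q'}W(h,x-e^{hA}y)+Fh^\alpha .
\]
This requires a trajectory between the two points along which $f_+$ has small integral. We take one trajectory and translate it by solutions of $\dot\eta=A\eta$. By H\"older's inequality some translate is good, but it misses the endpoints. Reconnecting it poses the same problem on two much shorter intervals, so the extra cost can be absorbed.

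\medskip
{\it Step 2. One test function.} Take two points at intrinsic distance about $\rho$. Let $r$ be time, measured backwards from just after these points, and let $w$ be position in a frame moving with the drift. If $c_0=0$, we minimise
\[
u+\e W(r,w)+M\big(r^\alpha+\rho^{2\alpha}r^{-\alpha}\big).
\]
At the minimum, the supersolution property gives $r\ge\rho$ and $\e W\le C\alpha Mr^\alpha$. The first bound puts the minimum point in the past of both points, so Step~1 applies from there. Thanks to the factor $\alpha$ in the second bound, the resulting cost is at most $Mr^\alpha$ when $\alpha$ is small and $M$ is large. So $u$ at one point is at most the minimum value, which is at most $u$ at the other point plus $O(\rho^\alpha)$.

\subsection*{Related literature.}

For coercive Hamiltonians, H\"older estimates have been obtained from reverse H\"older inequalities \cite{Car,CC}, by improvement of oscillation \cite{CS}, and by De Giorgi's method \cite{CV,SV}. The only earlier proof that we know in the present setting is that of \cite{GPM}. It adapts the iteration of \cite{CS}, using a comparison principle, a representation formula, the small time analysis of optimal controls from \cite{SY}, and an extension of the curved trajectories of \cite{ADGLMR}. None of these is used here.

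Several ideas are borrowed. The matrices $S(r)$ and $A_r$ below go back to \cite{LP}. We take them, and the expression for $W$, from \cite{GPM}. Lemma~\ref{lem:steer} is the classical Gramian construction \cite{Zab} and Lemma~\ref{lem:along} is the classical suboptimality principle \cite{BCD}; both are proved below. In the coercive case, Cardaliaguet and Graber \cite[Section 2.3]{CG} obtained the inequality of Step~1 by averaging over curved paths. Filling the gaps of a curve and absorbing their cost is a device from the theory of Poincar\'e inequalities; see Eriksson-Bique \cite{EB}. The observation that one low value of $u$ in the past bounds $u$ from above is central to \cite{CS}. For stationary equations, H\"older estimates by a single barrier appear in \cite{CDLP,Bar}. What we believe to be new is the test function argument of Step~2, and the use of gap filling for these equations.

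\medskip
Section~\ref{sec:properties} carries out Step~1. Section~\ref{sec:holder} proves the theorem, first for continuous sources and then in general.

\section{Properties of the Control System and of Subsolutions}\label{sec:properties}

The constants $C,C_0,C_1,C_2$ depend only on $A$, $P_0$ and $q$, while $C_\alpha$ may also depend on $\alpha$. Numbered constants keep their values. A \emph{path} is a solution of \eqref{eq:control} on a compact interval, with a piecewise continuous control $\beta$.

\subsection{Geometric setup}

For $r>0$ and $x\in\R^N$ define
\[
S(r):=\sum_{j=0}^\kappa r^jP_j,\qquad A_r:=rS(r)^{-1}AS(r),\qquad W(r,x):=r^{1-q'}|S(r)^{-1}x|^{q'} .
\]
The function $W$ is $C^1$ because $q'>1$. Since $AV_j\subset V_{j+1}$, we have $A_r=\sum_{i\le j+1}r^{j+1-i}P_iAP_j$. This is a polynomial in $r$, so it extends continuously to $r=0$. In particular,
\begin{equation}\label{eq:flow}
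S(r)^{-1}e^{\tau A}S(r)=e^{(\tau/r)A_r}\quad\text{has norm at most }C\quad\text{for }|\tau|\le r\le1 .
\end{equation}

\begin{lemma}\label{lem:W}
For $0<r\le1$ and $x\in\R^N$:
\begin{enumerate}[(i)]
\item $|x|\le r^{1/q}W(r,x)^{1/q'}$;
\item $W(r',e^{\tau A}x)\le C\sigma^{-(\kappa+1)q'}W(r,x)$ whenever $|\tau|\le r$, $0<\sigma\le1$ and $r'\ge\sigma r$;
\item $r\,\partial_rW\le-(q'-1)W$ and $r\,|P_0e^{rA^\top}\nabla_xW|^q\le C_0W$ at $(r,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $|S(r)^{-1}x|$ is non-increasing in $r$ and equals $|x|$ at $r=1$. This gives (i) and the first part of (iii). For (ii), combine $W(r',\cdot)\le W(\sigma r,\cdot)\le\sigma^{1-q'-\kappa q'}W(r,\cdot)$ with \eqref{eq:flow}. Finally, put $\xi=S(r)^{-1}x$. From $P_0=P_0S(r)$ we get $P_0e^{rA^\top}S(r)^{-1}=P_0e^{A_r^\top}$, and so
\[
|P_0e^{rA^\top}\nabla_xW|=q'r^{1-q'}|\xi|^{q'-2}\,|P_0e^{A_r^\top}\xi|\le Cr^{1-q'}|\xi|^{q'-1}.
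\]
Raise this to the power $q$ and use $(q'-1)q=q'$.
\end{proof}

\subsection{Controlled trajectories}

\begin{lemma}\label{lem:steer}
Let $0<h=t-s\le1$ and $x,y\in\R^N$. There is a path from $(s,y)$ to $(t,x)$ whose control vanishes outside the middle third of $[s,t]$ and satisfies $\int_s^t|\beta|^{q'}\dd\tau\le C_1W(h,x-e^{hA}y)$.
\end{lemma}

\begin{proof}
For $h\in[0,1]$ let $G_h=\int_{1/3}^{2/3}e^{\theta A_h}P_0e^{\theta A_h^\top}\dd\theta$. If $G_h\zeta=0$, then $\zeta^\top e^{\theta A_h}P_0$ vanishes for $\theta\in[\frac13,\frac23]$, hence for all $\theta$ by analyticity. Differentiating at $\theta=0$ gives
\[
0=\zeta^\top A_h^jP_0=\sum_{i\le j}h^{j-i}\,\zeta^\top P_iA^jP_0,\qquad j=0,\dots,\kappa,
\]
where the formula for $A_h^jP_0$ extends to $h=0$ by continuity. Since $P_jA^jP_0$ has image $E_j$, we find successively $P_0\zeta=0,\dots,P_\kappa\zeta=0$. Thus $G_h$ is invertible, and $\|G_h^{-1}\|\le C$ on $[0,1]$ by compactness.

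Put $\xi=S(h)^{-1}(x-e^{hA}y)$. Let $\beta(t-\theta h)=h^{-1}P_0e^{\theta A_h^\top}G_h^{-1}\xi$ for $\theta\in[\frac13,\frac23]$, and $\beta=0$ elsewhere. As $e^{\theta hA}P_0=S(h)e^{\theta A_h}P_0$, the path with $\eta(s)=y$ ends at
\[
\eta(t)=e^{hA}y+h\int_0^1e^{\theta hA}P_0\beta(t-\theta h)\dd\theta=e^{hA}y+S(h)\xi=x .
\]
The bound on the integral follows from $|\beta|\le Ch^{-1}|\xi|$.
\end{proof}

\begin{prop}\label{prop:paths}
Let $0<\alpha\le\alpha_p$, and let $g\ge0$ be a bounded Borel function in $L^p(\R\times\R^N)$. Let $\mathcal A(s,y;t,x)$ be the infimum of $\int_s^t\big(|\beta|^{q'}+g(\tau,\eta(\tau))\big)\dd\tau$ over all paths from $(s,y)$ to $(t,x)$. Then
\begin{equation}\label{eq:action}
\mathcal A(s,y;t,x)\le C_1W(h,x-e^{hA}y)+mh^\alpha\qquad\text{whenever }0<h=t-s\le1,
\end{equation}
with $m\le C_\alpha(1+\|g\|_{L^p})$.
\end{prop}

\begin{proof}
Let $m\ge0$ be the least constant for which \eqref{eq:action} holds for all such endpoints. It is finite, since Lemma~\ref{lem:steer} gives $m\le\sup g$.

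Fix the endpoints and let $\eta$ be the path of Lemma~\ref{lem:steer}. Consider the translates
\[
\eta_w(\tau):=\eta(\tau)+e^{(\tau-s)A}w,\qquad
w\in B:=\{w:W(h,w)\le h^\alpha\}=\{w:|S(h)^{-1}w|\le h^{\alpha/q'+1/q}\}.
\]
They are paths with the same control as $\eta$. The product $h|B|$ is a dimensional constant times $h^{p_*+N\alpha/q'}$, and $\det e^{(\tau-s)A}\ge1/C$. H\"older's inequality and the change of variables $w\mapsto\eta_w(\tau)$ therefore give
\[
\frac1{|B|}\int_B\int_s^tg(\tau,\eta_w(\tau))\dd\tau\dd w\le Ch^{1-(p_*+N\alpha/q')/p}\|g\|_{L^p}\le Ch^\alpha\|g\|_{L^p}.
\]
The last step is exactly the condition $\alpha\le\alpha_p$. Choose $w\in B$ for which the inner integral is at most its average.

Let $\sigma=4^{-1/\alpha}<\frac13$, $s'=s+\sigma h$ and $t'=t-\sigma h$. We follow $\eta_w$ on $[s',t']$ and use \eqref{eq:action} on the two gaps $[s,s']$ and $[t',t]$. The control of $\eta$ vanishes on the gaps, so the displacements to be produced there are
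\[
\eta_w(s')-e^{\sigma hA}y=e^{\sigma hA}w,\qquad x-e^{\sigma hA}\eta_w(t')=-e^{hA}w .
\]
By Lemma~\ref{lem:W}(ii), each gap costs at most $C_\alpha h^\alpha+m(\sigma h)^\alpha=(C_\alpha+m/4)h^\alpha$. Concatenating,
\[
\mathcal A(s,y;t,x)\le C_1W(h,x-e^{hA}y)+\big(C\|g\|_{L^p}+2C_\alpha+m/2\big)h^\alpha .
\]
The endpoints were arbitrary, so $m\le C\|g\|_{L^p}+2C_\alpha+m/2$ by minimality. Since $m$ is finite, the claim follows.
\end{proof}

\subsection{Viscosity subsolutions}

In this subsection $f$ is continuous and $u\in C(\U)$ is a viscosity subsolution of \eqref{eq:sub}.

\begin{lemma}\label{lem:along}
For every path $\eta$ on $[s,t]$ with graph in $\U$,
\[
u(t,\eta(t))-u(s,\eta(s))\le\int_s^t\ell(\tau)\dd\tau,\qquad
\ell(\tau):=\frac{|\beta(\tau)|^{q'}}{q'\lambda^{q'}}+f(\tau,\eta(\tau)).
\]
\end{lemma}

\begin{proof}
By splitting the interval we may assume that $\beta$ is continuous. Suppose the inequality fails. Then there are $\tau_0\in(s,t)$ and $\delta>0$ such that $\psi(\tau):=\int_s^\tau\ell+\delta/(t-\tau)$ satisfies $u(\tau_0,\eta(\tau_0))-\psi(\tau_0)>u(s,\eta(s))$. The function $\pi(\tau,x):=|e^{-\tau A}(x-\eta(\tau))|^2$ is $C^1$ and solves $\partial_\tau\pi+\langle Ax+P_0\beta,\nabla_x\pi\rangle=0$.

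Let $(\tau_k,x_k)$ maximise $u-\psi-k\pi$ on a tube $\{s\le\tau<t,\ |x-\eta(\tau)|\le a\}$ with closure in $\U$. The maxima exceed $u(s,\eta(s))$ by an amount independent of $k$. Hence $x_k-\eta(\tau_k)\to0$ as $k\to\infty$, and $\tau_k>s$ for large $k$. The maximum is then interior, and with $\zeta=kP_0\nabla_x\pi(\tau_k,x_k)$ the subsolution property reads
\[
\ell(\tau_k)+\frac{\delta}{(t-\tau_k)^2}-\langle\beta(\tau_k),\zeta\rangle+\frac{\lambda^q}q|\zeta|^q\le f(\tau_k,x_k).
\]
Young's inequality gives $\delta/(t-s)^2\le f(\tau_k,x_k)-f(\tau_k,\eta(\tau_k))$. The right side tends to $0$, a contradiction.
\end{proof}

\begin{prop}[Two-point inequality]\label{prop:twopoint}
Let $K\subset\V\Subset\U$ be as in Theorem~\ref{thm:main}, $0<\alpha\le\alpha_p$ and $L'>0$. There are $F>0$ and $R_0\in(0,1)$ with the following property. If $(t,x)\in K$, $0<h\le R_0$ and $W(h,x-e^{hA}y)\le L'$, then $(t-h,y)\in\V$ and
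\begin{equation}\label{eq:twopoint}
u(t,x)\le u(t-h,y)+C_1\lambda^{-q'}W(h,x-e^{hA}y)+Fh^\alpha .
\end{equation}
The numbers $F,R_0$ depend only on $A,P_0,q,\lambda,\alpha,K,\V,L'$ and an upper bound for $\|f_+\|_{L^p(\V)}$.
\end{prop}

\begin{proof}
Let $g=q'\lambda^{q'}f_+$ on $\V$ and $g=0$ elsewhere. Proposition~\ref{prop:paths} provides a path from $(t-h,y)$ to $(t,x)$ with
\[
\int_{t-h}^t\big(|\beta|^{q'}+g(\tau,\eta(\tau))\big)\dd\tau\le C_1W(h,x-e^{hA}y)+(m+1)h^\alpha .
\]
By Duhamel's formula and H\"older's inequality, $|\eta(\tau)-e^{(\tau-t)A}x|\le Ch^{1/q}(C_1L'+m+1)^{1/q'}$ on $[t-h,t]$. As $K$ is compact, the graph of $\eta$ lies in $\V$ once $R_0$ is small. Lemma~\ref{lem:along} now gives \eqref{eq:twopoint} for any $F\ge\lambda^{-q'}(m+1)$.
\end{proof}

\section{H\"older Regularity}\label{sec:holder}

\subsection{Continuous Source Terms}\label{sec:continuous}

\begin{proof}[Proof of Theorem~\ref{thm:main} for viscosity subsolutions with continuous $f$]
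We first fix the constants. Let $C_2$ be the factor in Lemma~\ref{lem:W}(ii) for $\sigma=\frac14$. Define $\e>0$ and $c_*$ by
\begin{equation}\label{eq:constants}
\frac{\Lambda^q}{q}C_0\,\e^{q-1}=\frac{q'-1}2,\qquad c_*:=\frac{(q'-1)\,\e\Lambda^{q'}}{4C_1C_2}.
\end{equation}
The product $\e\Lambda^{q'}$ depends only on $A,P_0,q$, and hence so does $c_*$. This fixes $\alpha$. Take $L>0$ and $c\ge0$ with $\osc_\V u\le L$ and $\sup_\V c_0\le c$. Let $F,R_0$ be given by Proposition~\ref{prop:twopoint} for $L'=C_2L/\e$. Choose $R\in(0,R_0]$ so small that
\begin{equation}\label{eq:room}
(t+\tau,\,e^{\tau A}x+e^{-rA}w)\in\V
\quad\text{whenever }(t,x)\in K,\ \ |\tau|,|r|\le R,\ \ |w|\le R^{1/q}(L/\e)^{1/q'} .
\end{equation}
Finally, set $M:=\max\{2(F+c),\ c+LR^{-\alpha}\}$.

\medskip
\noindent{\bf The test function.}
Let $(s,y),(t,x)\in K$ be distinct, with $s\le t$, and put
\[
\xi:=y-e^{-(t-s)A}x,\qquad\rho:=4\,\omega_\alpha(t-s,\xi)^{1/\alpha}.
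\]
We may assume $\rho\le R$, since otherwise \eqref{eq:holder} holds with $\Gamma=4LR^{-\alpha}$. By the definition of $\omega_\alpha$, we have $t-s\le\rho/4$ and $|P_j\xi|\le\rho^{\alpha/q'+1/q+j}$ for all $j$. Hence $W(\rho,\xi)\le C\rho^\alpha$.

Call the two points $z_1=(t_1,x_1)$ and $z_2=(t_2,x_2)$, \emph{in either order}. With $T:=t_2+\rho/2$, define for $r>0$ and $w\in\R^N$
\[
Z(r,w):=\big(T-r,\ e^{(\rho/2-r)A}x_2+e^{-rA}w\big),\qquad
\phi(r,w):=\e W(r,w)+M\big(r^\alpha+\rho^{2\alpha}r^{-\alpha}\big)-cr .
\]
The map $Z$ is a diffeomorphism onto $(-\infty,T)\times\R^N$, and $z_1=Z(r_1,w_1)$ with
\[
r_1=T-t_1\in[\rho/4,3\rho/4],\qquad w_1=e^{(T-t_1)A}x_1-e^{(T-t_2)A}x_2=\pm e^{(T-s)A}\xi .
\]
As $0<T-s\le\rho$, Lemma~\ref{lem:W}(ii) gives $\phi(r_1,w_1)\le(C\e+5M)\rho^\alpha$. It therefore suffices to prove
\begin{equation}\label{eq:claim}
u(z_2)\le u(z_1)+\phi(r_1,w_1).
\end{equation}

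Suppose that \eqref{eq:claim} fails. Then $(r_1,w_1)$ belongs to the set $D:=\{(r,w):0<r\le1,\ \phi(r,w)\le L\}$. This set is compact, because $\phi\to\infty$ as $r\to0$ or $|w|\to\infty$. On $D$ we have
\begin{equation}\label{eq:onD}
\e W(r,w)+(M-c)r^\alpha\le\phi(r,w)\le L ,
\end{equation}
so that $r\le R<1$ and $W(r,w)\le L/\e$. By Lemma~\ref{lem:W}(i) and \eqref{eq:room}, $Z(D)\subset\V$. From now on, $(r,w)$ denotes a minimum point of $u\circ Z+\phi$ on $D$, and $\bar z=(\bar t,\bar x):=Z(r,w)$. Comparing with $(r_1,w_1)$ gives
\begin{equation}\label{eq:contra}
u(\bar z)+\phi(r,w)<u(z_2).
\end{equation}
In particular $\phi(r,w)<L$, so $(r,w)$ is an interior point of $D$.

\medskip
\noindent{\bf The supersolution inequality.}
Put $\psi=-\phi\circ Z^{-1}$. Then $u-\psi$ has a local minimum at $\bar z$. At this point the chain rule gives $\partial_t\psi+\langle A\bar x,\nabla_x\psi\rangle=\partial_r\phi$ and $\nabla_x\psi=-\e\,e^{rA^\top}\nabla_wW$. We test \eqref{eq:super} with $\psi$, multiply by $r$, and use Lemma~\ref{lem:W}(iii) and \eqref{eq:constants}:
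\[
0\le r\,\partial_r\phi+\frac{\Lambda^q}q\e^q\,r\,|P_0e^{rA^\top}\nabla_wW|^q+cr
\le-\frac{q'-1}2\,\e W(r,w)+\alpha M\big(r^\alpha-\rho^{2\alpha}r^{-\alpha}\big).
\]
Consequently
\begin{equation}\label{eq:key}
r\ge\rho\qquad\text{and}\qquad W(r,w)\le\frac{2\alpha M}{(q'-1)\e}\,r^\alpha .
\end{equation}

\noindent{\bf The subsolution inequality.}
By the first part of \eqref{eq:key}, $h:=t_2-\bar t=r-\rho/2$ lies in $[r/2,r]$. Moreover $x_2-e^{hA}\bar x=-e^{-\rho A/2}w$, so Lemma~\ref{lem:W}(ii) yields
\[
W(h,x_2-e^{hA}\bar x)\le C_2W(r,w)\le L'.
\]
Thus Proposition~\ref{prop:twopoint} applies to $\bar z$ and $z_2$. Using the second part of \eqref{eq:key}, the bound $\alpha\le c_*(\lambda/\Lambda)^{q'}$, the choice of $M$ and \eqref{eq:onD}, we obtain
\[
u(z_2)-u(\bar z)\le C_1C_2\lambda^{-q'}W(r,w)+Fr^\alpha\le\Big(\frac M2+F\Big)r^\alpha\le(M-c)r^\alpha\le\phi(r,w).
\]
This contradicts \eqref{eq:contra}. Hence \eqref{eq:claim} holds, and so does \eqref{eq:holder}.
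\end{proof}

\subsection{General Case}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \eqref{eq:weak}]
The subsolution property entered Subsection~\ref{sec:continuous} only through \eqref{eq:twopoint}, so it is enough to extend that inequality. Let $\chi_\delta\ge0$ be a standard mollifier on $\R\times\R^N$, and set
\[
u_\delta(t,x):=\iint u(t+\tau,\,x+e^{tA}\zeta)\,\chi_\delta(\tau,\zeta)\dd\tau\dd\zeta .
\]
Define $f_\delta$ from $f_+$ in the same way. For small $\delta$ both functions are smooth near $\overline\V$, since a change of variables moves $(t,x)$ into the kernel.

Each map $(t,x)\mapsto(t+\tau,x+e^{tA}\zeta)$ preserves Lebesgue measure and the vector fields $\partial_t+\langle Ax+P_0b,\nabla_x\rangle$. Hence $u_\delta$ satisfies \eqref{eq:weak} pointwise near $\overline\V$, with source $f_\delta$. Maximising over $b$ shows that $u_\delta$ is a classical subsolution of \eqref{eq:sub} with source $f_\delta$.

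As $\delta\to0$, we have $u_\delta\to u$ uniformly on $\V$ and $f_\delta\to f_+$ in $L^p(\V)$. Apply Proposition~\ref{prop:twopoint} to $u_\delta$, with the bound $\|f_\delta\|_{L^p(\V)}\le\|f_+\|_{L^p(\V)}+1$, and let $\delta\to0$. This gives \eqref{eq:twopoint} for $u$.
\end{proof}

We end with two comments on the statement. Neither is needed for the proof.

\begin{remark}[Discontinuous sources]\label{rmk:pointwise}
The same limit covers viscosity subsolutions with a real-valued upper semicontinuous $f$: take $u_\delta=u$ and continuous $f_\delta\downarrow f_+$. For a general measurable $f$, however, merely evaluating $f$ at contact points gives no estimate in terms of $\|f_+\|_{L^p}$. Indeed, by \cite{BA} there are $k>1$ and an increasing homeomorphism $\mu$ of $\R$ with $\mu(0)=0$, $\mu'=0$ a.e., and $\mu(t)-\mu(t-h)\le k(\mu(t+h)-\mu(t))$ for all $t$ and all $h>0$. Let $u_n(t,x)=\arctan\mu(nt)$. Let $f_n$ be its upper left derivative in $t$ where this is finite, and $0$ elsewhere. Wherever a test function touches $u_n$ from above, the right difference quotients are bounded, and hence so are the left ones. So $u_n$ satisfies \eqref{eq:sub} at contact points, with $f_n=0$ a.e., and it satisfies \eqref{eq:super} with $c_0=0$. Yet the bounded sequence $(u_n)$ is not equicontinuous.
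\end{remark}

\begin{remark}[Dependence on $p$]\label{rmk:sharp}
Suppose that $A_r=A$ for all $r$, as for the kinetic drift. Let $f\ge0$ be smooth, non-zero and compactly supported in $\{t>0\}$. Let $u$ be the bounded viscosity solution of \eqref{eq:sub}, with equality, that vanishes for $t\le0$. It satisfies \eqref{eq:super} with $c_0=0$. For $0<r\le1$, the functions
\[
r^{\alpha_p}\,u\big(t/r,\ r^{-\alpha_p/q'-1/q}S(r)^{-1}x\big)
\]
are uniformly bounded and satisfy the same two inequalities, with sources of the same $L^p$ norm. Along a suitable solution of $\dot\eta=A\eta$ near the origin, they change by a fixed multiple of $r^{\alpha_p}$ in a time proportional to $r$. Hence no exponent $\alpha>\alpha_p$ is admissible in Theorem~\ref{thm:main}.
\end{remark}

\end{document}
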